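# Closed subgroups of locally exponential Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Lie algebra of a closed subgroup of a locally exponential Lie group need not be locally exponential. This answers a question from Neeb's 2006 list of open problems on locally convex Lie groups. In our example the ambient group is a regular metabelian Fréchet–Lie group whose exponential function is a global diffeomorphism, and the subgroup is a split submanifold. Using the Radon transform, we further show that every extension of $\mathbb R^d$ by a Fréchet space is a quotient of a closed subgroup of such a group. On the positive side, we prove that a closed subalgebra $\mathfrak h$ of a locally exponential Lie algebra $\mathfrak g$ is locally exponential whenever $\mathfrak g/\mathfrak h$ is normable.

## Introduction

A Lie group $G$ modeled on a locally convex space is called *locally exponential* if it has a smooth exponential function $\exp\colon\mathfrak g\to G$ which is a local diffeomorphism at $0$. It is called *exponential* if $\exp$ is a diffeomorphism. All Banach–Lie groups are locally exponential, and so are the gauge groups of finite-dimensional principal bundles over compact manifolds. For each closed subgroup $H$ of a locally exponential group, the set
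$$\mathbf L(H):=\{x\in\mathfrak g:\exp(\mathbb Rx)\subseteq H\}$$
is a closed subalgebra of $\mathfrak g$. We refer to [Ne06, Sect. IV] and the monograph [GN26] for this theory.

Even for Banach–Lie groups, $H$ need not be a Lie group in the induced topology. What survives of the Closed Subgroup Theorem in that case is that $\mathbf L(H)$ is stable under the local product $x*y=\log(\exp x\exp y)$, so that it defines a local Lie group contained in $H$. The same holds for all BCH–Lie groups, where this product is given by the Baker–Campbell–Hausdorff series (cf. [Gl02]). Among the open problems attached to Section IV of [Ne06] is the question whether the series can be dispensed with:

*Is $\mathbf L(H)$ a locally exponential Lie algebra for every closed subgroup $H$ of a locally exponential Lie group?*

The familiar groups with a badly behaved exponential function give no answer. For ${\rm Diff}(\mathbb S^1)$ the exponential function is not injective near $0$ ([Ha82], [Mi84]), which rules out any embedding into a locally exponential group. The group of convergent germs $z+a_2z^2+\dots$ does inject into the exponential group of formal germs, but its image is dense. We are not aware of an earlier solution.

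In this note we answer the question in the negative. Let $\mathcal S(\mathbb R)$ be the Schwartz space, on which $\mathbb R$ acts by translations. The group
$$H=\mathcal S(\mathbb R)\rtimes\mathbb R$$
is not locally exponential, because the equation $g(x+t)-g(x)=tf'(x)$ usually has no solution $g\in\mathcal S(\mathbb R)$. However, it has exactly one solution decreasing rapidly at $-\infty$, and exactly one decreasing rapidly at $+\infty$. Our main idea is to keep both solutions. If $E_+$ and $E_-$ are the two corresponding function spaces, then
$$G=(E_+\times E_-)\rtimes\mathbb R$$
is exponential, and the diagonal map embeds $H$ as a closed subgroup. In fact $\mathbf L(H)$ lies in no proper closed locally exponential subalgebra of $\mathfrak g$ (Theorem II.4). Both groups are regular and modeled on nuclear Fréchet spaces, so the failure has nothing to do with the non-regular groups recently constructed in [HS26].

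Some ingredients of this construction are classical. The role of the operators $\int_0^1e^{s\,{\rm ad}\,x}\,ds$ for local exponentiality is explained in [Ne06]. One-sided sums solving difference equations are treated in [No24]. The underlying spectral phenomenon is known from operator theory, where uniformly expansive operators need not be hyperbolic ([EH70]).

Section I provides the two criteria that we need, and Section II contains the counterexample. In Section III we use the Radon transform to replace $\mathbb R$ by $\mathbb R^d$. This realizes $\mathcal S(\mathbb R^d)\rtimes\mathbb R^d$ as a closed subgroup of an exponential group. It also realizes every extension of $\mathbb R^d$ by a Fréchet space as a subquotient of an exponential group, and there is a parallel result for Lie algebras which requires no integrability. In Section IV we show that the answer to the question is positive if $\mathfrak g/\mathbf L(H)$ is normable, in particular in finite codimension.

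## I. Two criteria for local exponentiality

All vector spaces are real and Hausdorff. A map between open subsets of locally convex spaces is *smooth* if all its iterated directional derivatives exist and are jointly continuous. The operators ${\rm Ad}$, ${\rm ad}$ and the notion of regularity are as in [Mi84].

### Locally exponential Lie algebras

**Definition I.1.** ([Ne06, Sect. IV.2]) A locally convex Lie algebra $\mathfrak g$ is *locally exponential* if some balanced convex open $0$-neighborhood $U$ carries the structure of a local Lie group, with neutral element $0$ and product $*$, such that:

(E1) $sx*tx=(s+t)x$ for $x\in U$ and $|s|,|t|,|s+t|\le1$.

(E2) The second order term in the Taylor expansion of $x*y$ at $(0,0)$ is $\frac12[x,y]$.

The Lie algebra of a locally exponential group has this property. Note that the definition does not refer to any ambient group. ∎

For $x$ close to $0$, we write $R_x$ and $A_x$ for the differentials at $0$ of the maps $y\mapsto y*x$ and $y\mapsto x*y*(-x)$. These operators are invertible, and $R_xy$, $R_x^{-1}y$ and $A_xy$ are smooth in $(x,y)$. The following lemma is the local form of the well-known formula for the derivative of an exponential function.

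**Lemma I.2.** *Let $\mathfrak g$ be locally exponential. For all $x$ in some $0$-neighborhood $U_0$ and all $y\in\mathfrak g$, the curve $w(s):=A_{sx}y$, $0\le s\le1$, satisfies*
$$w'=[x,w],\qquad w(0)=y,\qquad R_x^{-1}y=\int_0^1w(s)\,ds.$$

**Proof.** We choose $U_0$ balanced and so small that all products below are defined and associative. By (E2), the Taylor expansion of $x*y*(-x)$ starts with $y+[x,y]$. Hence $\frac d{dr}\big|_{0}A_{rx}y=[x,y]$. As $A_{(r+s)x}=A_{rx}A_{sx}$ by (E1), we get $w'=[x,w]$.

Now put $g_s(\varepsilon):=\big(s(x+\varepsilon y)\big)*(-sx)$ and $\psi(s):=g_s'(0)=sR_{sx}^{-1}y$. Then (E1) yields
$$g_{s+r}(\varepsilon)=g_s(\varepsilon)*(sx)*g_r(\varepsilon)*(-sx).$$
Differentiating at $\varepsilon=0$ gives $\psi(s+r)=\psi(s)+A_{sx}\psi(r)$. Since $\psi(0)=0$ and $\psi'(0)=y$, we obtain $\psi'=w$, and the last formula follows. ∎

### Semidirect products

Let $E$ be a Fréchet space and $\alpha$ a *smooth representation* of $\mathbb R^d$ on $E$, which means that $(b,v)\mapsto\alpha(b)v$ is smooth. We put
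$$D_bv:=\frac d{ds}\Big|_{0}\alpha(sb)v,\qquad \kappa(b)v:=\int_0^1\alpha(sb)v\,ds.$$
The Lie group $G=E\rtimes\mathbb R^d$ and its Lie algebra $\mathfrak g=E\rtimes_D\mathbb R^d$ are given by
$$(v,b)(w,c)=(v+\alpha(b)w,\,b+c),\qquad[(v,b),(w,c)]=(D_bw-D_cv,\,0).$$

The curve in $G$ starting at the identity with left logarithmic derivative $(v(s),b(s))$ is
$$s\mapsto\Big(\int_0^s\alpha(c(r))v(r)\,dr,\ c(s)\Big),\qquad\text{where }c(s)=\int_0^sb(r)\,dr.\tag{1.1}$$
It depends smoothly on the curves $v$ and $b$, so $G$ is regular. For constant curves we obtain
$$\exp(v,b)=(\kappa(b)v,\,b).\tag{1.2}$$

**Remark I.3.** If $F\subseteq E$ is a closed $\alpha$-invariant subspace, then $H=F\rtimes\mathbb R^d$ is a closed subgroup and a submanifold of $G$. By (1.1), we have $(v,b)\in\mathbf L(H)$ if and only if $\int_0^s\alpha(rb)v\,dr\in F$ for all $s$, that is, if and only if $v\in F$. Thus $\mathbf L(H)=F\rtimes_D\mathbb R^d$. ∎

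**Lemma I.4.** *Let $F\subseteq E$ be a closed subspace invariant under all $D_b$. If the Lie algebra $F\rtimes_D\mathbb R^d$ is locally exponential, then $\kappa(b)$ restricts to a bijection of $F$ for all sufficiently small $b$.*

**Proof.** We apply Lemma I.2 to this Lie algebra, with $x=(0,b)$ and $y=(v,c)$. Then $w(s)=(u(s),c)$, where $u'=D_bu$ and $u(0)=v$. The curve $\alpha(-sb)u(s)$ in $E$ has derivative $0$, so $u(s)=\alpha(sb)v$. Therefore the bijection $R_x^{-1}$ of $F\times\mathbb R^d$ is given by $(v,c)\mapsto(\kappa(b)v,c)$. ∎

The argument for the second criterion is the usual one for families of linear maps (cf. [Ha82, Sect. I.5.3]).

**Lemma I.5.** *Suppose that each $\kappa(b)$ is bijective and that $\{\kappa(b)^{-1}:\|b\|\le m\}$ is equicontinuous for each $m$. Then $\sigma(b,v):=\kappa(b)^{-1}v$ is smooth, and $G$ is exponential.*

**Proof.** The map $(b,v)\mapsto\kappa(b)v$ is smooth, and
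$$\sigma(b,v)-\sigma(b_0,v_0)=\kappa(b)^{-1}\big(v-\kappa(b)\sigma(b_0,v_0)\big).$$
By equicontinuity, the right hand side tends to $0$ as $(b,v)\to(b_0,v_0)$. Hence $\sigma$ is continuous. Inserting $(b,v)=(b_0+sc,v_0+sw)$, dividing by $s$ and letting $s\to0$, we find
$$d\sigma(b_0,v_0)(c,w)=\sigma\big(b_0,\ w-(\partial_c\kappa)(b_0)\,\sigma(b_0,v_0)\big).$$
So $\sigma$ is $C^{k+1}$ whenever it is $C^k$, and it is therefore smooth. By (1.2), $(v,b)\mapsto(\sigma(b,v),b)$ is the inverse of $\exp$. ∎

## II. The counterexample

In this section $d=1$, and $\mathbb R$ acts on functions by $(\alpha(t)f)(x)=f(x+t)$. With a view to Section III, we allow functions with values in an arbitrary Fréchet space $V$.

**Definition II.1.** For a continuous seminorm $p$ on $V$, $n\in\mathbb N$ and $f\in C^\infty(\mathbb R,V)$, we put
$$p_n(f):=\max_{k\le n}\ \sup_{x\le n}\ (1+n-x)^n\,p\big(f^{(k)}(x)\big).$$
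Let $E_+(V)$ be the Fréchet space of those $f$ for which all these seminorms are finite. Its elements decrease rapidly at $-\infty$, together with all derivatives, and are unrestricted at $+\infty$. Let $E_-(V)$ be its image under the reflection $x\mapsto-x$. We endow
$$E(V):=E_+(V)\times E_-(V)$$
with the diagonal action of $\mathbb R$. ∎

**Proposition II.2.** *The translation representation on $E(V)$ is smooth and satisfies the hypotheses of Lemma I.5. In particular, $G_1(V):=E(V)\rtimes\mathbb R$ is exponential.*

**Proof.** The reflection turns $\alpha(t)$ into $\alpha(-t)$, so it suffices to consider $E_+(V)$. The definition gives
$$p_n(f')\le p_{n+1}(f),\qquad p_n(\alpha(t)f)\le p_{n+m}(f)\quad\text{for }|t|\le m\in\mathbb N.$$
For $|t|,|t+s|\le m$, Taylor's formula now yields
$$p_n\big(\alpha(t+s)f-\alpha(t)f-s\alpha(t)f'\big)\le s^2p_{n+m+2}(f).$$
These estimates show that the action is continuous, and that its derivative at $(t,f)$ in the direction $(s,g)$ is $\alpha(t)(sf'+g)$. By induction it is smooth.

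For $\tau>0$ we define
$$S_\tau f:=\tau\sum_{j\ge1}\alpha(-j\tau)f',\qquad S_{-\tau}f:=\tau\sum_{j\ge0}\alpha(-j\tau)f',\qquad S_0f:=f.$$
If $x\le n$ and $k\le n$, then
$$(1+n-x)^n\,p\big(f^{(k+1)}(x-j\tau)\big)\le\frac{(1+n-x)^n\,p_{n+2}(f)}{(3+n-x+j\tau)^{n+2}}\le\frac{p_{n+2}(f)}{(1+j\tau)^2}.$$
Moreover $\tau\sum_{j\ge0}(1+j\tau)^{-2}\le\tau+1$. Hence both series converge in $E_+(V)$, and
$$p_n(S_tf)\le(1+|t|)\,p_{n+2}(f)\qquad\text{for all }t\in\mathbb R.\tag{2.1}$$

We have $\tau\kappa(\tau)f'=\alpha(\tau)f-f$ and $\tau\kappa(-\tau)f'=f-\alpha(-\tau)f$. The series for $\kappa(\pm\tau)S_{\pm\tau}f$ therefore telescope. Since $f$ tends to $0$ at $-\infty$, their sum is $f$. As $S_t$ commutes with $\kappa(t)$, we conclude that $S_t=\kappa(t)^{-1}$. Now (2.1) is the required equicontinuity. ∎

**Lemma II.3.** *The maps $\iota(f):=(f,f)$ and $\pi(f,g):=f-g$ define an $\mathbb R$-equivariant exact sequence*
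$$\mathbf 0\to\mathcal S(\mathbb R,V)\xrightarrow{\ \iota\ }E(V)\xrightarrow{\ \pi\ }C^\infty(\mathbb R,V)\to\mathbf 0,$$
*which splits as a sequence of Fréchet spaces.*

**Proof.** Choose $\chi\in C^\infty(\mathbb R)$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. We obtain continuous linear maps
$$\rho\colon E(V)\to\mathcal S(\mathbb R,V),\qquad\rho(f,g):=(1-\chi)f+\chi g,$$
$$\eta\colon C^\infty(\mathbb R,V)\to E(V),\qquad\eta(h):=(\chi h,(\chi-1)h).$$
They satisfy $\rho\iota={\rm id}$, $\pi\eta={\rm id}$ and $\iota\rho+\eta\pi={\rm id}$. Since $\pi\iota=0$, the assertion follows. ∎

In particular, $E:=E(\mathbb R)\cong\mathcal S(\mathbb R)\times C^\infty(\mathbb R)$ is nuclear.

**Theorem II.4.** *The group $G:=E\rtimes\mathbb R$ is a regular exponential Fréchet–Lie group. Its subgroup $H:=\iota(\mathcal S(\mathbb R))\rtimes\mathbb R$ is closed and a split submanifold, and it has the following properties:*

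(1) *The only closed locally exponential subalgebra of $\mathfrak g$ containing $\mathbf L(H)$ is $\mathfrak g$ itself. In particular, $\mathbf L(H)$ is not locally exponential.*

(2) *The set $\exp(\mathbf L(H))$ is nowhere dense in $H$.*

**Proof.** The first assertions follow from (1.1), Proposition II.2 and Lemma II.3. By Remark I.3, we have $\mathbf L(H)=(\ker\pi)\rtimes_D\mathbb R\ne\mathfrak g$.

(1) A closed subalgebra containing $\mathbf L(H)$ has the form $F\rtimes_D\mathbb R$, where $F\supseteq\ker\pi$ is closed and invariant under differentiation. Suppose that it is locally exponential. By Lemma I.4 there is an $\varepsilon>0$ with $\kappa(t)F=F$ for $|t|<\varepsilon$.

Let $\lambda>2\pi/\varepsilon$ and $t:=2\pi/\lambda$, and let $h$ be one of the functions $\cos\lambda x$, $\sin\lambda x$. Then $\kappa(t)h=0$, so that
$$\kappa(t)\eta(h)\in\ker\pi\subseteq F=\kappa(t)F.$$
As $\kappa(t)$ is injective on $E$, it follows that $\eta(h)\in F$.

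These functions $h$ span a dense subspace of $C^\infty(\mathbb R)$. Indeed, if a compactly supported distribution annihilates all of them, then its Fourier transform is an entire function vanishing on a half-line, hence zero. Thus $F$ contains the image of $\eta$ as well as $\ker\pi$, which means that $F=E$.

(2) We identify $H$ with $\mathcal S(\mathbb R)\rtimes\mathbb R$. Under the Fourier transform $\hat f(\xi)=\int f(x)e^{-ix\xi}dx$, the operator $\kappa(t)$ becomes multiplication by $(e^{it\xi}-1)/(it\xi)$. By (1.2), $\exp(\mathbf L(H))$ is therefore disjoint from the dense open set
$$\{(f,t):t\ne0,\ \hat f(2\pi/t)\ne0\}.\qquad∎$$

The same group shows that local exponentiality can be lost on passing to a quotient, even by a vector subgroup.

**Corollary II.5.** *The group $N:=\iota(\mathcal S(\mathbb R))\times\{0\}$ is a closed normal exponential Lie subgroup of $G$, and $G\to G/N\cong C^\infty(\mathbb R)\rtimes\mathbb R$ has a smooth global section. The Lie algebra of $G/N$ is not locally exponential.*

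**Proof.** A section is $(h,t)\mapsto(\eta(h),t)$. For $t\ne0$, the operator $\kappa(t)$ annihilates $\cos(2\pi x/t)$. So the last assertion follows from Lemma I.4, applied to the representation on $C^\infty(\mathbb R)$. ∎

**Remark II.6.** The set $\{(v,0):\pi(v)|_{[0,1]}=0\}$ is a closed ideal of $\mathfrak g$. It is not invariant under ${\rm Ad}(G)$, because ${\rm Ad}(0,t)(v,0)=(\alpha(t)v,0)$. Hence a closed ideal in the Lie algebra of an exponential Fréchet–Lie group need not belong to a normal subgroup. ∎

## III. Extensions of $\mathbb R^d$

For $d\ge2$ there are no longer two preferred directions of summation. We get around this by decomposing functions into plane waves, each of which is translated only along a line.

Let $\Sigma\subseteq\mathbb R^d$ be the unit sphere. On the Fréchet space $E_d(V):=C^\infty(\Sigma,E(V))$ we define a representation of $\mathbb R^d$ by
$$(\alpha_d(b)\varphi)(\theta):=\alpha(\langle b,\theta\rangle)\,\varphi(\theta).$$

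**Proposition III.1.** *The representation $\alpha_d$ is smooth, and $G_d(V):=E_d(V)\rtimes\mathbb R^d$ is exponential.*

**Proof.** We use the exponential law ([KM97]). If $X$ and $Y$ are Fréchet spaces, then a map $Y\to C^\infty(\Sigma,X)$ is smooth if and only if the associated map $Y\times\Sigma\to X$ is smooth. In particular the evaluation map is smooth, and it follows that $\alpha_d$ is smooth.

The averaged operators of $\alpha_d$ are $(\kappa_d(b)\varphi)(\theta)=\kappa(\langle b,\theta\rangle)\varphi(\theta)$. Let $\sigma$ be the smooth map provided by Lemma I.5 for $E(V)$. Then $\kappa_d(b)$ has the inverse
$$(\kappa_d(b)^{-1}\varphi)(\theta)=\sigma(\langle b,\theta\rangle,\varphi(\theta)).$$
By the exponential law this is smooth in $(b,\varphi)$, so that the assertion follows from (1.2). ∎

We need two facts about the Radon transform and its dual,
$$(\mathcal Rf)(\theta,r):=\int_{\langle x,\theta\rangle=r}f,\qquad(\mathcal R^*\varphi)(x):=\int_\Sigma\varphi(\theta,\langle x,\theta\rangle)\,d\theta.$$

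(R1) ([Hel99, Thm. I.2.4]) The map $\mathcal R$ is a bijection from $\mathcal S(\mathbb R^d)$ onto the space of those $\varphi\in C^\infty(\Sigma,\mathcal S(\mathbb R))$ which satisfy two conditions. First, $\varphi(-\theta,-r)=\varphi(\theta,r)$. Second, for each $k\in\mathbb N_0$, the function $\theta\mapsto\int\varphi(\theta,r)r^k\,dr$ is the restriction of a homogeneous polynomial of degree $k$.

(R2) ([Her84]) The map $\mathcal R^*\colon C^\infty(\Sigma\times\mathbb R)\to C^\infty(\mathbb R^d)$ is surjective.

**Theorem III.2.** *For each $d\ge1$, the group $\mathcal S(\mathbb R^d)\rtimes\mathbb R^d$, with $\mathbb R^d$ acting by translations, is isomorphic to a closed Lie subgroup $H$ of the exponential group $G_d(\mathbb R)$. The Lie algebra $\mathbf L(H)$ is not locally exponential.*

**Proof.** By Theorem II.4 we may assume that $d\ge2$. The map $\mathcal R$ is continuous by the Closed Graph Theorem, and the subspace described in (R1) is closed. By the Open Mapping Theorem and Lemma II.3,
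$$J\colon\mathcal S(\mathbb R^d)\to E_d(\mathbb R),\qquad(Jf)(\theta):=\iota\big((\mathcal Rf)(\theta,\cdot)\big),$$
is a topological embedding with closed range. It is equivariant because
$$\mathcal R(f(\cdot+b))(\theta,r)=(\mathcal Rf)(\theta,r+\langle b,\theta\rangle).$$
Remark I.3 now provides $H$ and identifies $\mathbf L(H)$.

On $\mathcal S(\mathbb R^d)$, the operator $\kappa(b)$ is the Fourier multiplier $(e^{i\langle b,\xi\rangle}-1)/(i\langle b,\xi\rangle)$. For $b\ne0$ this function has zeros, so $\kappa(b)$ is not surjective. Hence Lemma I.4 applies. ∎

### Subquotients

**Lemma III.3.** *For each $d\ge1$ and each Fréchet space $V$ there is a smooth, open and surjective homomorphism*
$$G_d(V)\to C^\infty(\mathbb R^d,V)\rtimes\mathbb R^d,\qquad(\varphi,b)\mapsto(P\varphi,b),$$
*where $P$ is linear.*

**Proof.** For $d=1$ we take $P=\pi$. For $d\ge2$ we put $P\varphi:=\mathcal R^*(\pi\circ\varphi)$, which defines a continuous equivariant linear map.

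By Lemma II.3, the map $\varphi\mapsto\pi\circ\varphi$ is onto $C^\infty(\Sigma\times\mathbb R,V)$. For a finite-dimensional second countable manifold $M$ we have $C^\infty(M,V)\cong C^\infty(M)\widehat\otimes V$, and completed projective tensor products preserve surjections of Fréchet spaces ([Tr67, Chs. 43, 44]). Hence (R2) also holds for $V$-valued functions. So $P$ is surjective, and therefore open. ∎

By an *extension of $\mathbb R^d$ by $V$* we mean a Lie group $K=V\times\mathbb R^d$ with multiplication
$$(v,b)(w,c)=(v+\beta(b)w+\omega(b,c),\ b+c),$$
where $\beta$ is a smooth representation and $\omega$ is a smooth normalized $2$-cocycle. The embeddings in the following proof are the standard ones into wreath products ([KK51], [Sh73]).

**Theorem III.4.** (a) *For every extension $K$ of $\mathbb R^d$ by a Fréchet space $V$, there are closed subgroups $N\trianglelefteq H$ of the exponential group $G_d(V)$ with $H/N\cong K$ as topological groups.*

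(b) *Let $\mathfrak k$ be a Fréchet–Lie algebra with a closed abelian ideal $V\supseteq[\mathfrak k,\mathfrak k]$ of finite codimension $d\ge1$. Then $\mathfrak k$ is a quotient of a closed subalgebra of the Lie algebra of $G_d(V)$.*

**Proof.** (a) We define
$$j\colon K\to C^\infty(\mathbb R^d,V)\rtimes\mathbb R^d,\qquad j(v,b):=\big(\beta(\cdot)v+\omega(\cdot,b),\ b\big).$$
The cocycle identity
$$\beta(x)\omega(b,c)+\omega(x,b+c)=\omega(x,b)+\omega(x+b,c)$$
says precisely that $j$ is a homomorphism. It is continuous and has the continuous left inverse $(f,b)\mapsto(f(0),b)$, so it is a closed embedding.

Let $H$ be the inverse image of $j(K)$ under the homomorphism of Lemma III.3, and let $N$ be the kernel of that homomorphism. The restriction of an open map to a full inverse image is open, so $H/N\cong K$.

(b) We write $\mathfrak k=V\times\mathbb R^d$ with
$$[(v,b),(w,c)]=(\delta_bw-\delta_cv+\Omega(b,c),\,0).$$
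Here the $\delta_b$ are commuting continuous operators, and $\Omega$ is an alternating bilinear map with $\sum_{\rm cyc.}\delta_a\Omega(b,c)=0$.

Let $W:=V[[x_1,\dots,x_d]]$, with the product topology. The last identity says that the formal $2$-form $e^{\delta_x}\Omega$ is closed. By the Poincaré Lemma, the formal series
$$g_b(x):=\int_0^1t\,e^{t\delta_x}\Omega(x,b)\,dt$$
satisfy $\partial_bg_c-\partial_cg_b=e^{\delta_x}\Omega(b,c)$. Hence
$$j(v,b):=(e^{\delta_x}v+g_b,\ b)$$
defines a continuous homomorphism $\mathfrak k\to W\rtimes_\partial\mathbb R^d$. Taking constant terms gives a continuous left inverse, so $j$ is a closed embedding.

By Borel's Theorem, tensored with $V$, the Taylor map $C^\infty(\mathbb R^d,V)\to W$ is surjective. Together with Lemma III.3, this exhibits $W\rtimes_\partial\mathbb R^d$ as a quotient of the Lie algebra of $G_d(V)$. The inverse image of $j(\mathfrak k)$ is the required subalgebra. ∎

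## IV. Subalgebras with a normable quotient

In Theorem II.4 the space $\mathfrak g/\mathbf L(H)$ is $C^\infty(\mathbb R)$. We now show that it cannot be replaced by a normable space. No completeness or splitting hypothesis is needed.

**Theorem IV.1.** *Let $\mathfrak h$ be a closed subalgebra of a locally exponential Lie algebra $\mathfrak g$. If $\mathfrak g/\mathfrak h$ is normable, then $y*x\in\mathfrak h$ for all $x,y$ in some $0$-neighborhood of $\mathfrak h$. In particular, $\mathfrak h$ is locally exponential.*

**Proof.** Let $q\colon\mathfrak g\to\mathfrak g/\mathfrak h$ be the quotient map and $\|\cdot\|$ a norm defining the quotient topology. For each continuous seminorm $p$ on $\mathfrak g$ there is a constant $C_p$ with
$$\inf_{h\in\mathfrak h}p(z-h)\le C_p\|q(z)\|\qquad\text{for }z\in\mathfrak g.\tag{4.1}$$
Let $U_0$ be as in Lemma I.2.

*Step 1: $R_x\mathfrak h\subseteq\mathfrak h$ for small $x\in\mathfrak h$.* Since the bracket is continuous, there is a continuous seminorm $p$ with $\|q([x,w])\|\le p(x)p(w)$. For $x\in\mathfrak h$ the left hand side depends only on $w+\mathfrak h$. So (4.1) gives
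$$\|q([x,w])\|\le C_p\,p(x)\,\|q(w)\|.$$

Put $U_1:=\{x\in U_0:C_p\,p(x)<\frac12\}$, and let $x\in U_1\cap\mathfrak h$ and $y\in\mathfrak h$. By Lemma I.2, the curve $v(s):=q(A_{sx}R_xy)$ satisfies
$$\|v'\|\le\tfrac12\|v\|,\qquad\int_0^1v(s)\,ds=q(y)=0.$$
Gronwall's inequality yields $\|v(s)-v(0)\|\le(e^{1/2}-1)\|v(0)\|$ on $[0,1]$. Integrating, we get $\|v(0)\|\le(e^{1/2}-1)\|v(0)\|$. Hence $q(R_xy)=v(0)=0$.

*Step 2: an estimate off $\mathfrak h$.* The map $\Psi(z,y):=q(R_zy)$ is smooth. By continuity of its derivative, there is a continuous seminorm $\tilde p$, with open unit ball $B\subseteq U_1$, such that
$$\|d_1\Psi(z,y)u\|\le\tilde p(u)\qquad\text{for }z,y\in B,\ u\in\mathfrak g.$$

Let $y\in B\cap\mathfrak h$ and $\tilde p(z)<\frac13$. Every $h\in\mathfrak h$ with $\tilde p(z-h)<\frac23$ lies in $B$, so $\Psi(h,y)=0$ by Step 1. The mean value inequality then gives $\|\Psi(z,y)\|\le\tilde p(z-h)$. These elements $h$ include $0$, so they suffice to compute the infimum in (4.1). Thus
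$$\|\Psi(z,y)\|\le C_{\tilde p}\,\|q(z)\|.\tag{4.2}$$

*Step 3.* Choose a balanced convex open $0$-neighborhood $W\subseteq B$ such that products of three elements of $W$ are defined and associative, and $\tilde p<\frac13$ on $W*W$. For $x,y\in W\cap\mathfrak h$ put $z(t):=(ty)*x$, $0\le t\le1$.

From $z(t+r)=(ry)*z(t)$ we get $z'(t)=R_{z(t)}y$. So (4.2) leads to
$$\|(q\circ z)'\|\le C_{\tilde p}\,\|q\circ z\|,\qquad q(z(0))=0.$$
By Gronwall's inequality $q\circ z$ vanishes, and $y*x=z(1)\in\mathfrak h$. The local group structure therefore restricts to $W\cap\mathfrak h$, where it still satisfies (E1) and (E2). ∎

**Problem IV.2.** All groups constructed in this note are metabelian. Is every connected regular Fréchet–Lie group a quotient of a closed subgroup of a locally exponential Lie group? We do not know the answer for the identity component of ${\rm Diff}(\mathbb S^1)$. ∎

## References

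[EH70] Eisenberg, M., and J. H. Hedlund, *Expansive automorphisms of Banach spaces*, Pacific J. Math. **34** (1970), 647–656.

[Gl02] Glöckner, H., *Lie group structures on quotient groups and universal complexifications for infinite-dimensional Lie groups*, J. Funct. Anal. **194** (2002), 347–409.

[GN26] Glöckner, H., and K.-H. Neeb, "Infinite-Dimensional Lie Groups," arXiv:2602.12362.

[Ha82] Hamilton, R. S., *The inverse function theorem of Nash and Moser*, Bull. Amer. Math. Soc. **7** (1982), 65–222.

[HS26] Han, Z., and F. Saluta, *Completeness of the model space does not force regularity for infinite-dimensional Lie groups*, arXiv:2607.28557.

[Hel99] Helgason, S., "The Radon Transform," 2nd ed., Progr. in Math. **5**, Birkhäuser, 1999.

[Her84] Hertle, A., *On the range of the Radon transform and its dual*, Math. Ann. **267** (1984), 91–99.

[KK51] Krasner, M., and L. Kaloujnine, *Produit complet des groupes de permutations et problème d'extension de groupes III*, Acta Sci. Math. Szeged **14** (1951), 69–82.

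[KM97] Kriegl, A., and P. W. Michor, "The Convenient Setting of Global Analysis," Math. Surveys and Monographs **53**, Amer. Math. Soc., 1997.

[Mi84] Milnor, J., *Remarks on infinite-dimensional Lie groups*, in "Relativity, Groups and Topology II," North-Holland, 1984, 1007–1057.

[Ne06] Neeb, K.-H., *Towards a Lie theory of locally convex groups*, Japan. J. Math. **1** (2006), 291–468.

[No24] Nörlund, N. E., "Vorlesungen über Differenzenrechnung," Springer, 1924.

[Sh73] Shmel'kin, A. L., *Wreath products of Lie algebras and their application in the theory of groups*, Trudy Moskov. Mat. Obshch. **29** (1973), 247–260.

[Tr67] Trèves, F., "Topological Vector Spaces, Distributions and Kernels," Academic Press, 1967.
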